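\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dxa}{\partial_x^{\alpha}}
\newcommand{\dv}{\partial_{v_1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{A Short Proof of the Pointwise Estimates for the One-Dimensional
modified Vlasov-Poisson-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
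Short, self-contained proofs are given of the two theorems of Y.~Li and M.~Zhong on the one-dimensional modified Vlasov-Poisson-Boltzmann (mVPB) system: the wave decomposition of the Green's function, and the pointwise decay of small nonlinear solutions. The proofs need no eigenfunction expansion, no iterated Mixture Lemma and no energy estimate in physical space. They also show that the damped free stream is the only singular part of the Green's function, and that the Sobolev hypothesis of the nonlinear theorem can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect1}

A dilute gas of ions in a background of thermalized electrons is governed, in plane symmetry, by the modified Vlasov-Poisson-Boltzmann (mVPB) system
\begin{equation}\label{mVPB}
\dt F+v_1\dx F+\dx\Phi\,\dv F=\mathcal Q(F,F),\qquad
\partial_{xx}\Phi=\int_{\R^3}F\,dv-e^{-\Phi}.
\end{equation}
The unknowns are the ion distribution $F(t,x,v)$, with $x\in\R$ and $v\in\R^3$, and the potential $\Phi(t,x)$. The ions collide as hard spheres:
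$$
\mathcal Q(f,g)=\frac12\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,(f'_*g'+f'g'_*-f_*g-fg_*)\,d\omega\,dv_*.
$$
Stars and primes mean evaluation at $v_*$, $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$.

Global solutions near a Maxwellian were constructed for the Vlasov-Poisson-Boltzmann (VPB) system in \cite{Guo}, and the spectrum and decay rates of the mVPB system were found in \cite{LYZ1}. The pointwise theory begins with the work of Liu and Yu \cite{LY} on the Boltzmann equation. Their method uses eigenvalue expansions inside a Mach region, a Mixture Lemma to remove the singular waves, and weighted energy estimates outside the Mach region. A shorter proof of the Mixture Lemma was given in \cite{Wu}; see \cite{LWW,CWW} for other collision kernels. The method was carried over to the VPB system in \cite{LYZ2}, to \eqref{mVPB} by Li and Zhong \cite{LZ}, and recently to the three-dimensional mVPB system in \cite{LQZ}. In \cite{LZ,LQZ} the force term loses a derivative in the nonlinear problem, and this is repaired by high-order energy estimates and interpolation.

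The purpose of this paper is to prove both theorems of \cite{LZ} by a simpler route. Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=M+\sqrt Mf$. The Cauchy problem for \eqref{mVPB} becomes
\begin{align}
&\dt f+v_1\dx f-v_1\sqrt M\dx\Phi-Lf=\tfrac12v_1\dx\Phi\,f-\dx\Phi\,\dv f+\Gamma(f,f),\qquad f|_{t=0}=f_0,\label{eqf}\\
&(I-\partial_{xx})\Phi=-n+(e^{-\Phi}+\Phi-1),\qquad n=\int_{\R^3}f\sqrt M\,dv,\label{eqP}
\end{align}
where $\Gamma(f,g)=M^{-1/2}\mathcal Q(\sqrt Mf,\sqrt Mg)$ and $Lf=2\Gamma(\sqrt M,f)$.

Write $(\cdot,\cdot)$ for the inner product of $L^2(\R^3_v)$, and $\|\cdot\|$ for its norm and for the operator norm. The functions
$$
\chi_0=\sqrt M,\qquad \chi_j=v_j\sqrt M\ \ (j=1,2,3),\qquad \chi_4=(|v|^2-3)\sqrt{M/6}
$$
are orthonormal. Let $P_0^1$, $P_0^2$, $P_0^3$ be the orthogonal projections onto the spans of $\{\chi_0\}$, $\{\chi_1,\chi_2,\chi_3\}$, $\{\chi_4\}$. Let $P_0$ be their sum and $P_1=I-P_0$.

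From kinetic theory we take only the following textbook facts \cite{CIP,Glassey}. One has $P_0\Gamma=0$ and $L=K-\nu(v)$, where $K$ has the kernel
\begin{equation}\label{kernel}
k(v,u)=\frac{c_1}{|v-u|}e^{-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}-\frac{|v-u|^2}8}-c_2|v-u|e^{-\frac{|v|^2+|u|^2}4}
\end{equation}
with constants $c_1,c_2>0$, and where, for some $\nu_0\in(0,1]$,
\begin{equation}\label{nu}
\nu_0(1+|v|)\le\nu(v)\le C(1+|v|),\qquad |\nabla\nu|\le C.
\end{equation}
The operator $L$ is self-adjoint on $D(L)=\{f:\nu f\in L^2\}$, and for some $\mu>0$,
\begin{equation}\label{gap}
LP_0=0,\qquad (Lf,f)\le-\mu\|P_1f\|^2.
\end{equation}

Let $\Lambda=(I-\partial_{xx})^{-1}$, which is convolution with $\frac12e^{-|x|}$, and put
$$
K_\pm=K\pm v_1\dx\Lambda P_0^1,\qquad B=-\nu-v_1\dx+K_-,\qquad S^tg(x,v)=e^{-\nu(v)t}g(x-v_1t,v).
$$
The linearization of \eqref{eqf}--\eqref{eqP} is $\dt f=Bf$. Its Green's function takes values in the operators on $L^2(\R^3_v)$ and solves
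\begin{equation}\label{Green}
\dt G=BG,\qquad G(0,x)=\delta(x)I.
\end{equation}
The kinetic waves are
\begin{equation}\label{Jk}
J_0=J_0^\pm=e^{-\nu(v)t}\delta(x-v_1t)I,\qquad J_k^\pm(t)=\int_0^tS^{t-s}K_\pm J^\pm_{k-1}(s)\,ds,\quad k\ge1.
\end{equation}
The plus sign appears in the statement of \cite[Theorem 1.1]{LZ} and the minus sign in its proof, so we treat both.

\medskip
\noindent\textbf{Notations.} We use $\hat g(\eta)=\int_\R e^{-ix\eta}g(x)\,dx$, and always write $\eta=\xi+ib$ with $\xi,b$ real. The symbol $*$ is convolution in $x$. With $w(v)=(1+|v|^2)^{1/2}$, the norm of $L^\infty_{v,l}$ is $|g|_l=\|w^lg\|_{L^\infty_v}$. Note that $\|g\|\le C|g|_2$. The positive constants $c,C$ may change from line to line. The wave speeds are
$$
\beta_j=j\sqrt{8/3},\qquad j=-1,0,1.
$$

The first theorem describes the Green's function.

\begin{thm}\label{thm1}
Fix either sign and let $W_2=\sum_{k=0}^6J_k^\pm$. Then, for $t>0$,
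$$
G(t,x)=G_1(t,x)+G_2(t,x)+W_2(t,x),
$$
where $G_1$ is smooth. There is $D>0$, and for each integer $\alpha\ge0$ there is $C>0$, such that
\begin{equation}\label{G1est}
\|\dxa P_1^{l}G_1(t,x)P_1^{l'}\|\le C(1+t)^{-\frac{1+l+l'+\alpha}2}\sum_{j=-1}^1e^{-\frac{|x-\beta_jt|^2}{D(1+t)}}+Ce^{-\frac{|x|+t}D}
\end{equation}
for $l,l'\in\{0,1\}$, where $P_1^0=I$ and $P_1^1=P_1$. In particular the bound for $l=l'=0$ holds for $\dxa P_0^jG_1$, $j=1,2,3$. The remainder satisfies
\begin{equation}\label{G2est}
\|G_2(t,x)\|\le Ce^{-\frac{|x|+t}D}.
\end{equation}
Moreover, $G_*:=G-G_1-J_0$ also satisfies \eqref{G2est}.
\end{thm}

The second theorem concerns the nonlinear problem. Its profiles are
$$
\psi_j=(1+t+|x-\beta_jt|^2)^{-\frac12},\qquad \Psi=\sum_{j=-1}^1\psi_j,\qquad \Psi_1=(1+t)^{-\frac12}\Psi .
$$
In the notation of \cite{LZ}, $\psi_j=(1+t)^{-1/2}B_{1/2}(t,x-\beta_jt)$.

\begin{thm}\label{thm2}
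Let $\gamma_0>1/2$. There is $C>0$ such that, if $\delta_0>0$ is small enough and
\begin{equation}\label{data}
|f_0(x)|_3+|\dx f_0(x)|_3+|\dv f_0(x)|_2\le\delta_0(1+x^2)^{-\gamma_0},
\end{equation}
then \eqref{eqf}--\eqref{eqP} has a unique global solution $(f,\Phi)$ satisfying
\begin{align}
|f(t,x)|_3+|\dv f(t,x)|_2+|\Phi(t,x)|&\le C\delta_0\Psi(t,x),\label{NL1}\\
|\dx f(t,x)|_3+|\dx\Phi(t,x)|+|\dt\Phi(t,x)|&\le C\delta_0\Psi_1(t,x).\label{NL2}
\end{align}
\end{thm}

Derivatives are weak derivatives, and the equations and bounds involving them hold almost everywhere. These are Theorems 1.1 and 1.2 of \cite{LZ} with two improvements. The last assertion of Theorem \ref{thm1} is added, and the hypothesis $\sum_{\alpha\le4}\|w^3\dxa f_0\|_{L^2_{x,v}}\le\delta_0$ is removed from Theorem \ref{thm2}.

We now describe the proofs and their sources. For Theorem \ref{thm1}, one Lyapunov functional bounds $\hat G$ in a complex strip, and we define
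$$
\hat G_1=(1-\varphi)\hat G,\qquad \varphi(t,\eta)=\exp(-te^{-\eta^2}).
$$
This cutoff is entire, so exponential decay in $x$ follows by moving the contour. No weighted energy estimate is needed. The functional is a compensating function in the sense of Kawashima \cite{Kaw} (see \cite{DS} for the VPB system), built from the commutator $[\dv,v_1]=1$ as in \cite{MN}. At low frequency we use Kato's reduction process \cite{Kato}, as was done for Boltzmann-type operators in \cite{Ger,GL}, and stop once the three speeds are separated. The contour that produces the Gaussians is the usual one \cite{LiuZeng,LY}. In place of the Mixture Lemma we use Hilbert's inequality for one collision, and Plancherel's identity in $v_1$ for the first and last of two or more collisions. The latter is an elementary case of velocity averaging \cite{GLPS}, and iterating Duhamel's formula twice goes back to \cite{Vidav}.

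For Theorem \ref{thm2}, each $\psi_j^2$ is a multiple of a Poisson kernel, which reduces all wave interactions to one inequality. As in \cite{LZ,LQZ}, we write the macroscopic part of the force in conservation form. We never differentiate the term $\dx\Phi\,\dv f$ in the Green's function representation. Instead we recover $\dx f$ along the curved characteristics by one integration by parts in $v_1$, so that no nonlinear energy estimate is needed. This step combines Lipschitz estimates along characteristics, as in \cite{GJ}, with the exchange of $x$- and $v$-derivatives that underlies the Mixture Lemma \cite{LY,Wu}.

Section \ref{sect2} contains the two frequency estimates. Theorem \ref{thm1} is proved in Section \ref{sect3} and Theorem \ref{thm2} in Section \ref{sect4}.

\section{Spectral analysis}\label{sect2}

The symbol of $B$ is
$$
\hat B(\eta)=L-i\eta A(\eta),\qquad A(\eta)=v_1\Big(I+\frac1{1+\eta^2}P_0^1\Big).
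$$
For $|b|\le\nu_0/2$, the symbols $\hat S^t=e^{-(\nu+i\eta v_1)t}$ and $\hat K_\pm$ satisfy
\begin{equation}\label{SK}
\|\hat S^t(\eta)\|\le e^{-\nu_0t},\qquad \|\hat K_\pm(\eta)-K\|\le C(1+|\xi|)^{-1}.
\end{equation}
So $\hat B(\eta)$, with domain $D(L)$, is a bounded perturbation of the generator of $\hat S^t$. Its semigroup is the Dyson series $\hat G(t,\eta)=\sum_{k\ge0}\hat J_k^-(t,\eta)$, which is holomorphic in $\eta$. We shall twice use
\begin{equation}\label{nuL}
\|\nu^{1/2}f\|^2=-(Lf,f)+(Kf,f)\le-(Lf,f)+C\|f\|^2 .
\end{equation}

\begin{lem}\label{strip}
There is $b_1\in(0,\nu_0/2)$ such that, for $|b|\le b_1$ and $t\ge0$,
$$
\|\hat G(t,\eta)\|\le C\exp\Big(C|b|t-\frac{c\,\xi^2t}{1+\xi^2}\Big).
$$
\end{lem}

\begin{proof}
Put $\theta=(1+\xi^2)^{-1}$. Let $\mathsf P$ be the orthogonal projection onto $\sqrt M$ times the polynomials of degree at most $3$, and let $R=\mathsf P\dv\mathsf P$. Then $R$ is skew-adjoint, and $R$, $Rv_1$, $RL$ are bounded.

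If $f=\sum_{j=0}^4a_j\chi_j$, then $\mathsf P$ fixes $f$ and $A(\xi)f=v_1f+\theta a_0\chi_1$. Since $\re(\dv(v_1f),f)=\frac12\|f\|^2$ and $P_0\dv\chi_1=\frac12\chi_0-\frac1{\sqrt6}\chi_4$,
$$
\re(RA(\xi)f,f)=\tfrac12\|f\|^2+\theta\big(\tfrac12|a_0|^2-\tfrac1{\sqrt6}\re a_0\bar a_4\big)\ge\tfrac5{12}\|f\|^2 .
$$
As $RA(\xi)$ is uniformly bounded, it follows for arbitrary $f$ that
\begin{equation}\label{comp}
\re(RA(\xi)f,f)\ge\tfrac13\|f\|^2-C\|P_1f\|^2 .
\end{equation}

For small $\kappa>0$ the operator $\cH=I+\theta P_0^1-i\kappa\xi\theta R$ is self-adjoint and $\frac12\le\cH\le3$. We have $(I+\theta P_0^1)L=L$, and $(I+\theta P_0^1)A(\xi)$ is symmetric. Hence, for $f\in D(L)$,
$$
\re(\cH\hat B(\xi)f,f)=(Lf,f)-\kappa\xi^2\theta\re(RA(\xi)f,f)-\kappa\xi\theta\re(iRLP_1f,f).
$$
The last term is at most $\frac\kappa6\xi^2\theta\|f\|^2+C\kappa\|P_1f\|^2$. By \eqref{comp} and \eqref{gap} we can fix $\kappa$ so that
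$$
\re(\cH\hat B(\xi)f,f)\le\tfrac12(Lf,f)-\tfrac\kappa6\xi^2\theta\|f\|^2 .
$$
Finally, $\cH(\hat B(\eta)-\hat B(\xi))$ equals $bv_1$ plus an operator of norm $O(|b|)$. Replacing $\hat B(\xi)$ by $\hat B(\eta)$ therefore adds at most $C|b|\|\nu^{1/2}f\|^2$. By \eqref{nuL}, for small $|b|$,
$$
2\re(\cH\hat B(\eta)f,f)\le(C|b|-c\,\xi^2\theta)(\cH f,f).
$$
Along a solution of $\dt f=\hat B(\eta)f$ the left side is $\dt(\cH f,f)$, and the lemma follows.
\end{proof}

Next we separate the three speeds near $\eta=0$. The damping of each wave is inherited from Lemma \ref{strip}.

\begin{lem}\label{low}
There are $r_0,C_1>0$ such that, for $|\xi|,|b|\le r_0$,
$$
\hat G(t,\eta)=\sum_{j=-1}^1e^{-i\beta_j\eta t}\hat G^j(t,\eta)+O(e^{-ct})
$$
in operator norm, where $\hat G^j$ is holomorphic in $\eta$ and
\begin{equation}\label{Gj}
\|P_1^l\hat G^j(t,\eta)P_1^{l'}\|\le C|\eta|^{l+l'}e^{-c\xi^2t+C_1b^2t},\qquad l,l'\in\{0,1\}.
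\end{equation}
\end{lem}

\begin{proof}
Throughout, $\eta$ is small. By \eqref{nu} and \eqref{gap}, $A(\eta)(\lambda-L)^{-1}$ is uniformly bounded on the circle $|\lambda|=\mu/2$. By the Neumann series, the Riesz projection
$$
\Pi(\eta)=\frac1{2\pi i}\oint_{|\lambda|=\mu/2}(\lambda-\hat B(\eta))^{-1}d\lambda
$$
and the operator $\hat B\Pi=\frac1{2\pi i}\oint\lambda(\lambda-\hat B)^{-1}d\lambda$ are bounded and holomorphic in $\eta$. The projection $\Pi=P_0+O(\eta)$ commutes with $\hat G$.

If $f\in D(L)$ and $\Pi f=0$, then $\|P_0f\|\le C|\eta|\|f\|$, so that $(Lf,f)\le-\frac\mu2\|f\|^2$. By \eqref{nuL},
$$
\re(\hat B(\eta)f,f)\le(Lf,f)+C|\eta|\|\nu^{1/2}f\|^2\le-\tfrac\mu4\|f\|^2 .
$$
Thus $\|\hat G(I-\Pi)\|\le Ce^{-\mu t/4}$.

Since $\hat B\Pi$ vanishes at $\eta=0$, we can write $\hat B\Pi=-i\eta\cA(\eta)$, where $\cA=\Pi\cA=\cA\Pi$ is bounded and holomorphic. From $P_0L=0$ we get $P_0\cA=P_0A\Pi$, and so $\cA(0)=P_0A(0)P_0$. This operator annihilates $\chi_2,\chi_3$ and maps
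$$
\chi_0\mapsto2\chi_1,\qquad\chi_1\mapsto\chi_0+\sqrt{2/3}\,\chi_4,\qquad\chi_4\mapsto\sqrt{2/3}\,\chi_1 .
$$
Hence $\cA(0)^3=\frac83\cA(0)$, so $\cA(0)$ is diagonalizable with eigenvalues $\beta_j$. Define
$$
\Pi_j(\eta)=\frac{\Pi(\eta)}{2\pi i}\oint_{|\lambda-\beta_j|=1/2}(\lambda-\cA(\eta))^{-1}d\lambda,\qquad
\Theta_j(\eta)=-i\eta(\cA-\beta_j)\Pi_j-\eta^2(I-\Pi_j).
$$
The $\Pi_j$ are holomorphic projections which commute with $\cA$ and sum to $\Pi$. Since $(\cA-\beta_j)\Pi_j$ vanishes at $0$, we have $\Theta_j=O(\eta^2)$. Moreover,
\begin{equation}\label{Theta}
e^{t\Theta_j(\eta)}=e^{i\beta_j\eta t}\hat G\,\Pi_j+e^{-\eta^2t}(I-\Pi_j).
\end{equation}
On the real axis, \eqref{Theta} and Lemma \ref{strip} give $\|e^{t\Theta_j(\xi)}\|\le Ce^{-c\xi^2t}$. As $\Theta_j'=O(\eta)$, we have $\|\Theta_j(\eta)-\Theta_j(\xi)\|\le C|b||\eta|$. Duhamel's formula and Gronwall's inequality then yield
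$$
\|e^{t\Theta_j(\eta)}\|\le Ce^{-c\xi^2t+C|b||\eta|t}\le Ce^{-c\xi^2t/2+C_1b^2t}.
$$
Take $\hat G^j=\Pi_je^{t\Theta_j}\Pi_j$. The decomposition follows from \eqref{Theta}. The bound \eqref{Gj} follows because $P_1\Pi_j=P_1\Pi\Pi_j$ and $\Pi_jP_1=\Pi_j\Pi P_1$ are $O(\eta)$.
\end{proof}

\section{Green's function}\label{sect3}

Recall that $\varphi(t,\eta)=\exp(-te^{-\eta^2})$. For $|b|\le1$ we have $|e^{-\eta^2}-e^{-\xi^2}|\le C|b|$, and hence
$$
|\varphi|\le\exp(C|b|t-te^{-\xi^2}),\qquad |1-\varphi|\le t|e^{-\eta^2}|\max\{1,|\varphi|\}.
$$
With $c$ as in Lemma \ref{strip}, choose $c_0\in(0,\nu_0/4]$ such that $c\xi^2/(1+\xi^2)+e^{-\xi^2}\ge2c_0$ on $\R$. Then we can fix $b_0\in(0,b_1)$ so that, for $|b|\le b_0$ and $0\le\tau\le t$,
\begin{equation}\label{cut}
\|\varphi(t,\eta)\hat G(\tau,\eta)\|\le Ce^{c_0t-2c_0\tau},\qquad |1-\varphi(t,\eta)|\le Cte^{c_0t-\xi^2}.
\end{equation}

\subsection{Fluid part}

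Set
\begin{equation}\label{G1def}
G_1(t,x)=\frac1{2\pi}\int_\R e^{ix\xi}\,(1-\varphi(t,\xi))\,\hat G(t,\xi)\,d\xi .
\end{equation}

\begin{lem}\label{fluid}
The function $G_1$ is smooth for $t>0$ and satisfies \eqref{G1est}.
\end{lem}

\begin{proof}
By \eqref{cut} and Lemma \ref{strip}, $\|\hat G_1\|\le Ce^{C_2t-\xi^2}$ for $|b|\le b_0$, with some $C_2>0$. So $G_1$ is smooth in $x$. For complex $t$ with $|\xi\im t|\le\nu_0\re t$ we have $\|\hat S^t(\xi)\|\le1$, so the Dyson series is holomorphic in $t$ there and bounded by $e^{C|t|}$. By Cauchy's inequality, $\dt^k\hat G=O((1+|\xi|)^k)$ locally uniformly in $t>0$. Hence $G_1$ is smooth in $(t,x)$.

Put $\ell=2(C_2+1)/b_0$. If $|x|\ge\ell t$, moving the contour in \eqref{G1def} to $b=b_0\operatorname{sgn}x$ gives
$$
\|\dxa G_1(t,x)\|\le Ce^{C_2t-b_0|x|}\le Ce^{-t-b_0|x|/2}.
$$

Now let $|x|\le\ell t$, so that errors of size $e^{-ct}$ are allowed in \eqref{G1est}. For real $|\xi|>r_0$, Lemma \ref{strip} gives $\|\hat G_1\|\le Cte^{-ct-\xi^2}$. For $|\xi|\le r_0$, \eqref{cut} gives $\hat G_1=\hat G+O(e^{-c_0t})$. By Lemma \ref{low}, it remains to bound
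$$
\int_{-r_0}^{r_0}e^{iz\eta}\eta^\alpha P_1^l\hat G^j(t,\eta)P_1^{l'}\,d\eta,\qquad z=x-\beta_jt .
$$
Move the segment to the height $b_*=\sigma z/(1+t)$, where $\sigma=\min\{r_0/(\ell+2),1/(2C_1)\}$. Then $|b_*|\le r_0$, and $-bz+C_1b^2t\le-bz/2\le0$ for $b$ between $0$ and $b_*$. By \eqref{Gj}, the two vertical sides contribute $O(e^{-cr_0^2t})$. With $N=\alpha+l+l'$, the horizontal side contributes at most
$$
Ce^{-\frac{\sigma z^2}{2(1+t)}}\int_{-r_0}^{r_0}(|\xi|+|b_*|)^Ne^{-c\xi^2t}d\xi\le C(1+t)^{-\frac{N+1}2}e^{-\frac{\sigma z^2}{4(1+t)}} .
$$
This proves \eqref{G1est}.
\end{proof}

\subsection{Kinetic part}

Write $v=(v_1,\bar v)$ with $\bar v\in\R^2$. In this subsection we use only the following consequence of \eqref{kernel}:
\begin{equation}\label{kdom}
|k(v,u)|\le Ce^{-|v_1-u_1|^2/10}\,k_0(\bar v-\bar u),\qquad k_0(\bar v)=|\bar v|^{-1}e^{-|\bar v|^2/10}\in L^1(\R^2).
\end{equation}
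We begin with the waves that have undergone one collision.

\begin{lem}\label{one}
We have $\|J_1^\pm(t,x)\|\le C(1+t)e^{-\nu_0(t+|x|)}$.
\end{lem}

\begin{proof}
Put $y(s)=v_1(t-s)+u_1s$ and $a(s)=\nu(v)(t-s)+\nu(u)s$. By \eqref{nu}, $a(s)\ge\nu_0(t+|y(s)|)$. By \eqref{Jk}, the kernel of $J_1^\pm(t,x)$ in the variables $(v,u)$ is
$$
\int_0^te^{-a(s)}\Big[k(v,u)\,\delta(x-y(s))\mp\tfrac12\operatorname{sgn}(x-y(s))\,e^{-|x-y(s)|}\chi_1(v)\chi_0(u)\Big]ds .
$$
The second part is bounded by $te^{-\nu_0(t+|x|)}|\chi_1(v)|\chi_0(u)$. The first part vanishes unless $x/t$ lies between $u_1$ and $v_1$, and then it is bounded by $e^{-\nu_0(t+|x|)}|k(v,u)|/|v_1-u_1|$. Test it against $g(u)$ and $h(v)$, and use \eqref{kdom} and Young's inequality in $\R^2$. The result is at most
$$
Ce^{-\nu_0(t+|x|)}\iint_{(u_1-x/t)(v_1-x/t)<0}\frac{\|g(u_1,\cdot)\|_{L^2(\R^2)}\|h(v_1,\cdot)\|_{L^2(\R^2)}}{|u_1-x/t|+|v_1-x/t|}\,du_1dv_1 .
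$$
Hilbert's inequality \cite[Chapter IX]{HLP} states that the kernel $1/(p+q)$ defines an operator of norm $\pi$ on $L^2(0,\infty)$. So the double integral is at most $2\pi\|g\|\|h\|$.
\end{proof}

For two or more collisions we isolate the first and the last one. Given operators $X(\tau)=X(t,\tau,\eta)$, define
$$
\cK_\pm[X](t,\eta)=\iint_{s,s'>0,\ s+s'<t}\hat S^s\hat K_\pm\,X(t-s-s')\,\hat K_\pm\hat S^{s'}\,ds\,ds' .
$$

\begin{lem}\label{two}
Suppose that $X$ is strongly continuous in $\tau$, holomorphic in $\eta$, and that $\|X(\tau)\|\le Ce^{c_0t-2c_0\tau}$ for $|b|\le b_0$ and $0\le\tau\le t$. Then $\cK_\pm[X]$ is the Fourier transform of an operator-valued function of norm at most $Cte^{-c_0t-b_0|x|}$.
\end{lem}

\begin{proof}
For fixed $v$ and $b$, the function $(K\hat S^sg)(v)$ is a Fourier transform in $u_1$, evaluated at $s\xi$. By Plancherel's identity,
$$
\int_\R|(K\hat S^sg)(v)|^2d\xi=\frac{2\pi}s\int_\R\Big|\int_{\R^2}k(v,u)e^{-(\nu(u)-bu_1)s}g(u)\,d\bar u\Big|^2du_1 .
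$$
Integrate in $v$, using \eqref{kdom} and Young's inequality, and add the contribution of $\hat K_\pm-K$ from \eqref{SK}. This gives
\begin{equation}\label{planch}
\int_\R\|\hat K_\pm\hat S^sg\|^2d\xi\le C(1+s^{-1})e^{-2\nu_0s}\|g\|^2\le Cs^{-1}e^{-\nu_0s}\|g\|^2 .
\end{equation}
The same bound holds for $(\hat S^s\hat K_\pm)^*$, since $K^*=K$ and $\hat S^s(\xi+ib)^*=\hat S^s(-\xi+ib)$. The Cauchy--Schwarz inequality in $\xi$ and $2c_0\le\nu_0/2$ now give, uniformly in $|b|\le b_0$,
$$
\int_\R|(\cK_\pm[X]g,h)|\,d\xi\le Ce^{-c_0t}\iint_{s+s'<t}\frac{ds\,ds'}{\sqrt{ss'}}\;\|g\|\|h\|\le Cte^{-c_0t}\|g\|\|h\| .
$$
By Fubini's theorem, the integrals of $|(\cK_\pm[X]g,h)|$ across the strip tend to zero along suitable sequences $\xi\to\pm\infty$. We may therefore move the inversion integral of this holomorphic function to $b=b_0\operatorname{sgn}x$, which produces the factor $e^{-b_0|x|}$.
\end{proof}

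\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{fluid} gives the assertions on $G_1$. Applying Duhamel's formula once on each side gives $\hat G=\hat J_0+\hat J_1^-+\cK_-[\hat G]$. Since $\varphi$ is a scalar,
$$
\hat G_*=\varphi\hat G-\hat J_0=\hat J_1^--(1-\varphi)(\hat J_0+\hat J_1^-)+\cK_-[\varphi(t,\cdot)\hat G].
$$
The first term is covered by Lemma \ref{one}, and the third by Lemma \ref{two} and \eqref{cut}. By \eqref{SK} and \eqref{cut}, the second is holomorphic and $O(e^{-c_0t-\xi^2})$ for $|b|\le b_0$, so its inverse transform is $O(e^{-c_0t-b_0|x|})$. Hence $G_*$ satisfies \eqref{G2est}.

For $2\le k\le6$ we have $\hat J_k^\pm=\cK_\pm[\hat J_{k-2}^\pm]$ and $\|\hat J^\pm_{k-2}(\tau)\|\le C\tau^{k-2}e^{-\nu_0\tau}$. By Lemmas \ref{one} and \ref{two}, each of $J_1^\pm,\dots,J_6^\pm$ satisfies \eqref{G2est}. So does $G_2=G_*-\sum_{k=1}^6J_k^\pm$.
\end{proof}

\section{The nonlinear system}\label{sect4}

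Call a positive function $\varrho(t,x)$ \emph{temperate} if
$$
\varrho(s,y)\le C(1+|t-s|+|x-y|)^C\varrho(t,x)\qquad\text{for all }s,t\ge0,\ x,y\in\R.
$$
The functions $1/\psi_j$ and $1+t$ are Lipschitz and at least $1$. Hence $1,\Psi,\Psi_1$ and their products are temperate. A temperate bound is preserved by convolution with an exponentially decaying kernel, in $x$ or in $(t,x)$. In particular it is preserved by $\Lambda$, $\dx\Lambda$ and $\dx^2\Lambda=\Lambda-I$. Note also that $\Psi^2\le3\Psi_1\le3\Psi\le9$.

On a time interval $\cI=[t_0,t_1]$ we use the norms
$$
[h]_{l,\varrho}=\sup_{t\in\cI}\ \operatorname*{ess\,sup}_{x}\frac{|h(t,x)|_l}{\varrho(t,x)},\qquad
\cN_l(h)=[h]_{l,\Psi}+[\dx h]_{l,\Psi_1}+[\dv h]_{l-1,\Psi}.
$$
We write $\cN_l(h(t_0))$ when $\cI=\{t_0\}$. With $E=\dx\Phi$, equation \eqref{eqf} reads
\begin{equation}\label{Tf}
T_Ef=Kf+E\chi_1+H_0,
\end{equation}
where
$$
T_E=\dt+v_1\dx+E\dv+\nu,\qquad H_0=\Gamma(f,f)+\tfrac12v_1Ef .
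$$

\subsection{Transport estimate}

This subsection collects the bounds on the collision terms, the potential and $T_E$, and deduces local existence.

\begin{lem}\label{coll}
For $l\ge0$,
\begin{gather*}
|Kg|_0\le C\|g\|,\qquad |Kg|_l+|\dv Kg|_{l-1}+|K\dv g|_{l-1}\le C|g|_l,\\
|\Gamma(g,h)|_{l-1}\le C|g|_l|h|_l,\qquad |\dv\Gamma(g,g)|_{l-1}\le C|g|_l(|g|_l+|\dv g|_l).
\end{gather*}
\end{lem}

\begin{proof}
Let $z=v-u$. The gradient of $(|v|^2-|u|^2)/|z|$ is $O(1+|v|/|z|)$, so \eqref{kernel} gives
$$
|k|\le C|z|^{-1}e^{-|z|^2/10},\qquad|\nabla_vk|+|\nabla_uk|\le Cw(v)|z|^{-2}e^{-|z|^2/10}.
$$
The bounds on $K$ follow from the Cauchy--Schwarz inequality, from $w(v)\le2w(z)w(u)$, and from an integration by parts. Next, with $v_*=v+z$,
$$
\Gamma(g,h)=\frac12\iint|z\cdot\omega|\sqrt{M(v+z)}\,(g'_*h'+g'h'_*-g_*h-gh_*)\,d\omega\,dz .
$$
Here $w(v)\le w(v')w(v_*')$, which gives the first bound on $\Gamma$. For fixed $z,\omega$ the points $v_*,v',v_*'$ are translates of $v$. The second bound follows from the product rule and $|\nabla\sqrt M|\le CM^{1/4}$.
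\end{proof}

\begin{lem}\label{pois}
If $\|n\|_{L^\infty_x}$ is small, then \eqref{eqP} has exactly one bounded solution $\Phi$. For two such densities,
$$
|\Phi-\tilde\Phi|+|E-\tilde E|\le Ce^{-|x|/2}*|n-\tilde n| .
$$
\end{lem}

\begin{proof}
The map $\Phi\mapsto\Lambda(e^{-\Phi}+\Phi-1-n)$ is a contraction of the ball of radius $2\|n\|_{L^\infty_x}$ in $L^\infty_x$. The difference $u=\Phi-\tilde\Phi$ of two bounded solutions satisfies $au-\partial_{xx}u=\tilde n-n$, with $a=\int_0^1e^{-\tilde\Phi-\tau u}d\tau>0$. If $n=\tilde n$, then $u^2$ is bounded and $\partial_{xx}u^2\ge2au^2$, so $u=0$. For the small solutions we have $|1-a|\le\frac12$ and $u=\Lambda(\tilde n-n+(1-a)u)$. Thus $|u|$ and $|\dx u|$ are both at most $\Lambda|n-\tilde n|+\frac12\Lambda|u|$. By iteration, both are at most
$$
\sum_{k\ge0}2^{-k}\Lambda^{k+1}|n-\tilde n|=(\tfrac12-\partial_{xx})^{-1}|n-\tilde n|=\tfrac1{\sqrt2}e^{-|x|/\sqrt2}*|n-\tilde n| .
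$$
This proves the lemma.
\end{proof}

Taking for $\tilde n$ either zero or a translate of $n$, we obtain
\begin{equation}\label{field}
|\partial\Phi|+|\partial E|\le Ce^{-|x|/2}*|\partial n|,\qquad\partial\in\{I,\dx,\dt\},
\end{equation}
whenever $\partial n$ is bounded. Together with Lemma \ref{coll}, this gives, for small $\cN_3(f)$,
\begin{equation}\label{sources}
|E|+|\dx E|\le C\cN_3(f)\Psi_1,\qquad \cN_3(Kf+E\chi_1)\le C\cN_3(f),\qquad\cN_2(H_0)\le C\cN_3(f)^2 .
\end{equation}
By \eqref{eqP}, $E$ is then of class $C^1$ in $x$.

Let $(X(s),V(s))$ solve $\dot X=V_1$, $\dot V=(E(s,X),0,0)$, with value $(x,v)$ at $s=t$. This flow preserves Lebesgue measure. Put
$$
a=\int_s^t\nu(V(s'))\,ds',\qquad U(t,s)g=e^{-a}g(X(s),V(s)),\qquad\cU F(t)=\int_{t_0}^tU(t,s)F(s)\,ds .
$$
The solution of $T_Eh=F$ is $h=U(t,t_0)h(t_0)+\cU F$. When $E=0$ we have $U(t,s)=S^{t-s}$.

\begin{lem}\label{trans}
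Let $E$ be $C^1$ in $x$ with $|E|+|\dx E|\le\lambda_0\Psi_1$, where $\lambda_0$ is a small constant. Let $\varrho$ be temperate and $l\ge0$. Then, with constants independent of $\cI$,
\begin{gather}
|U(t,s)g(x)|_l\le Ce^{-\nu_0(t-s)/2}\varrho(t,x)\operatorname*{ess\,sup}_y\frac{|g(y)|_l}{\varrho(s,y)},\label{U1}\\
[\cU F]_{l,\varrho}\le C\min\big\{[F]_{l-1,\varrho},\ |\cI|\,[F]_{l,\varrho}\big\},\label{U2}
\end{gather}
and the solution of $T_Eh=F$ satisfies
\begin{equation}\label{U3}
\cN_3(h)\le C\cN_3(h(t_0))+C\min\big\{\cN_2(F),\ |\cI|\,\cN_3(F)\big\}.
\end{equation}
\end{lem}

\begin{proof}
We have $|V(s)-v|\le t-s$, and $a\ge\nu_0(t-s+|x-X(s)|)$ by \eqref{nu}. Therefore
$$
e^{-a/2}\frac{w(v)^l}{\varrho(t,x)}\le C\frac{w(V(s))^l}{\varrho(s,X(s))}.
$$
The remaining factor $e^{-a/2}$ is at most $e^{-\nu_0(t-s)/2}$, and it satisfies $\int_{t_0}^t\nu(V(s))e^{-a/2}ds\le2$. This proves \eqref{U1} and \eqref{U2}.

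Let $\Xi<\infty$ be the right side of \eqref{U3} with $C=1$. The formula for $h$ shows that it is locally Lipschitz in $(x,v_1)$. Its derivatives $p=\dx h$ and $q=\dv h$ solve
$$
T_Ep=\dx F-q\,\dx E,\qquad T_Eq=\dv F-p-h\,\dv\nu .
$$
By \eqref{U1} and \eqref{U2},
$$
[h]_{3,\Psi}\le C\Xi,\qquad[p]_{3,\Psi_1}\le C\Xi+C\lambda_0[q]_{2,\Psi},\qquad[q]_{2,\Psi}\le C\Xi+C[p]_{3,\Psi_1}.
$$
For small $\lambda_0$ this gives \eqref{U3}, provided the norms are finite. They are finite because the system for $(p,q)$ is a linear ordinary differential equation along each characteristic, and the same inequalities bound its Picard iterates uniformly.
\end{proof}

\begin{lem}\label{local}
There are $\varepsilon_0,\tau_0,C_3>0$, independent of $t_0$, with the following property. If $\cN_3(f(t_0))\le\varepsilon\le\varepsilon_0$, then the system has a solution on $[t_0,t_0+\tau_0]$ with $\cN_3(f)\le C_3\varepsilon$. It is the only one with $\cN_3(f)\le C_3\varepsilon_0$.
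\end{lem}

\begin{proof}
Given $f$ in the ball $\cN_3(f)\le C_3\varepsilon$, define $E$ by Lemma \ref{pois}, and solve $T_Eh=Kf+E\chi_1+H_0$ with the given value at $t_0$. By linearity, \eqref{sources} and \eqref{U3},
$$
\cN_3(h)\le C\varepsilon+C(\tau_0+C_3\varepsilon)C_3\varepsilon .
$$
So the ball is preserved if $C_3=2C$ and $\tau_0,\varepsilon_0$ are small. For two elements $f,\tilde f$ of the ball,
$$
T_E(h-\tilde h)=K(f-\tilde f)+(E-\tilde E)\chi_1+(H_0-\tilde H_0)-(E-\tilde E)\dv\tilde h .
$$
Lemmas \ref{coll} and \ref{pois} and \eqref{U2} give $[h-\tilde h]_{3,1}\le C(\tau_0+C_3\varepsilon)[f-\tilde f]_{3,1}$. The ball is complete for this norm, since $\cN_3$ is lower semicontinuous under uniform convergence. The contraction principle now applies.
\end{proof}

\subsection{The pointwise estimate}

We have $(1+t)^{-1}e^{-|x-\beta_jt|^2/(D(1+t))}\le C\psi_j^2$, and $e^{-(|x|+t)/D}\le C_N(1+t)^{-N}\psi_0^2$ for every $N$. So Theorem \ref{thm1} implies
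\begin{equation}\label{GPsi}
\|\dxa G_1\|\le C(1+t)^{\frac{1-\alpha}2}\Psi^2,\qquad\|\dxa G_1P_1\|\le C(1+t)^{-\frac\alpha2}\Psi^2 .
\end{equation}
The next lemma handles the initial data and all interactions between waves.

\begin{lem}\label{conv}
For $\gamma_0>1/2$,
$$
(1+t)^{\frac12}\,\Psi^2(t)*(1+x^2)^{-\gamma_0}\le C\Psi(t),\qquad\int_0^t\Psi^2(t-s)*\Psi^2(s)\,ds\le C\Psi(t).
$$
\end{lem}

\begin{proof}
We have $\Psi^2\le3\sum_j\psi_j^2$. Fix $j$ and put $z=x-\beta_jt$. To bound a quantity by $C\psi_j$, it suffices to bound it both by $C(1+t)^{-1/2}$ and by $C/|z|$.

For the first inequality consider
$$
\int_\R\frac{\sqrt{1+t}}{1+t+(z-y)^2}(1+y^2)^{-\gamma_0}dy .
$$
Both factors have bounded integrals. The first is at most $(1+t)^{-1/2}$ everywhere, and at most $1/|z|$ for $|y|\le|z|/2$. The second is at most $2/|z|$ for $|y|\ge|z|/2$. This gives both bounds.

For the second inequality, the semigroup law of the Poisson kernel reads
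$$
\frac1{p^2+x^2}*\frac1{q^2+x^2}=\Big(\frac1p+\frac1q\Big)\frac\pi{(p+q)^2+x^2}.
$$
With $d=\beta_k-\beta_j$ it gives
$$
\psi_j^2(t-s)*\psi_k^2(s)\le\pi\,\frac{(1+s)^{-1/2}+(1+t-s)^{-1/2}}{1+t+(z-sd)^2}.
$$
By the symmetry $(s,j,k)\leftrightarrow(t-s,k,j)$, it suffices to prove
$$
\int_0^t\frac{(1+s)^{-1/2}}{1+t+(z-sd)^2}\,ds\le C\psi_j .
$$
This integral is at most $2(1+t)^{-1/2}$. The part where $|z-sd|\ge|z|/2$ is at most $2\sqrt{1+t}/(1+t+z^2/4)\le2/|z|$. On the remaining part we have $d\ne0$ and $c|z|\le s\le t$, so it contributes at most
$$
C|z|^{-\frac12}\int_\R\frac{ds}{1+t+(z-sd)^2}\le C|z|^{-\frac12}(1+t)^{-\frac12}\le\frac C{|z|}.
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f$ be a solution on $\cI=[0,t_1]$ for which $Q=\cN_3(f)$ is below a small constant. Put $\epsilon=\delta_0+Q^2$. We shall prove
\begin{equation}\label{apriori}
Q\le C_0\epsilon,
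\end{equation}
with $C_0\ge1$ independent of $t_1$. Let $m=(f,\chi_1)$ and $\Gamma=\Gamma(f,f)$. Testing \eqref{eqf} with $\chi_0$ gives $\dt n+\dx m=0$. So \eqref{field} and Lemma \ref{coll} yield
\begin{gather}
|\Phi|\le CQ\Psi,\qquad|E|+|\dx E|+|\dt\Phi|+|\dt E|\le CQ\Psi_1,\label{PhiQ}\\
|\dxa\Gamma|_2\le CQ^2(1+t)^{-\frac\alpha2}\Psi^2,\qquad\alpha=0,1.\label{GamQ}
\end{gather}

\emph{Step 1: conservation form.} Let $r=e^{-\Phi}+\Phi-1$, so that $\Phi=\Lambda(r-n)$. Then
\begin{equation}\label{fB}
\dt f=Bf+\Gamma+H,\qquad H=E(\tfrac12v_1f-\dv f)+\chi_1\Lambda\dx r .
\end{equation}
An integration by parts in $v_1$ gives $P_0H=(nE+\dx\Lambda r)\chi_1+\sqrt{2/3}\,mE\chi_4$. Introduce the field energy
$$
\mathsf e=\tfrac12E^2+1-(1+\Phi)e^{-\Phi}=O(E^2+\Phi^2).
$$
From $n=\dx E+e^{-\Phi}-1$ and $\dx m=-\dt n$ we obtain
$$
nE=\dx(\tfrac12E^2-r),\qquad mE=\dx(m\Phi)+\Phi\,\dt n=\dx(m\Phi+\Phi\,\dt E)-\dt\mathsf e .
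$$
Therefore $g=f+\sqrt{2/3}\,\mathsf e\chi_4$ solves
$$
\dt g=Bg+\Gamma+H_1,\qquad H_1=H+\sqrt{2/3}\,(\dt\mathsf e+v_1\dx\mathsf e)\chi_4,
$$
and $P_0H_1=\dx Z$, where
$$
Z=(\tfrac12E^2-r+\Lambda r+\tfrac23\mathsf e)\chi_1+\sqrt{2/3}\,(m\Phi+\Phi\,\dt E)\chi_4 .
$$
By \eqref{PhiQ}, and by \eqref{data} and \eqref{field} at $t=0$,
\begin{equation}\label{HZ}
|H|_2+|H_1|_2\le CQ^2(1+t)^{-\frac12}\Psi^2,\qquad\|Z\|\le CQ^2\Psi^2,\qquad|g(0,x)|_2\le C\delta_0(1+x^2)^{-\gamma_0}.
\end{equation}

\emph{Step 2: the solution and the field.} The functions $g$, $\Gamma$, $H_1$ are bounded in $L^2_{x,v}$, so $g$ is given by Duhamel's formula with $G=G_1+G_*+J_0$. Its fluid part is
$$
g_1=G_1(t)*g(0)+\int_0^tG_1(t-s)*(\Gamma+H_1)(s)\,ds .
$$
For $\alpha=0,1$, write the $\dxa$-derivative of the integrand as
$$
\begin{cases}
\dxa G_1P_1*(\Gamma+H_1)+\dx^{\alpha+1}G_1*Z,&s\le t/2,\\
G_1P_1*\dxa\Gamma+\dxa G_1*H_1,&s>t/2.
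\end{cases}
$$
By \eqref{GPsi}, \eqref{GamQ} and \eqref{HZ}, each of the four terms has norm at most
$$
CQ^2(1+t)^{-\frac\alpha2}\,\Psi^2(t-s)*\Psi^2(s).
$$
Lemma \ref{conv} then gives $\|g_1\|\le C\epsilon\Psi$ and $\|\dx g_1\|\le C\epsilon\Psi_1$.

Since $\Psi^2\le3\Psi_1$, we have $|\mathsf e|+|\Gamma+H_1|_2\le CQ^2\Psi_1$. Also $|g(0)|_2\le C\delta_0\Psi_1(0)$. Using \eqref{G2est} for $G_*$, and \eqref{U1} with zero field for $J_0$, we get $\|f-g_1\|\le C\epsilon\Psi_1$. Now put
$$
h_0=f,\qquad h_j=\dx^j\Lambda f=\dx^{j-1}\Lambda(\dx g_1)+\dx^j\Lambda(f-g_1),\quad j=1,2,
$$
and let $\varrho_0=\Psi$ and $\varrho_1=\varrho_2=\Psi_1$. The bounds just proved give $\|h_j\|\le C\epsilon\varrho_j$.

To add velocity weights, note that by \eqref{fB},
$$
(\dt+v_1\dx+\nu)h_j=K_-h_j+F_j,
$$
where $F_0=\Gamma+H$ and $F_j=\dx^j\Lambda F_0$ for $j=1,2$. Here $|F_j|_2\le CQ^2\Psi_1$ and $|h_j(0)|_3\le C\delta_0\Psi_1(0)$. So \eqref{U1} and \eqref{U2} give
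$$
[h_j]_{l+1,\varrho_j}\le C\epsilon+C[K_-h_j]_{l,\varrho_j},\qquad l=0,1,2.
$$
By Lemma \ref{coll}, the last term is at most $C\epsilon$ for $l=0$, and at most $C[h_j]_{l,\varrho_j}$ for $l=1,2$. Since $\dx^j\Phi=\dx^j\Lambda r-(h_j,\chi_0)$ for $j=1,2$, we conclude that
\begin{equation}\label{step2}
|f|_3\le C\epsilon\Psi,\qquad|h_1|_3+|h_2|_3+|E|+|\dx E|\le C\epsilon\Psi_1 .
\end{equation}

\emph{Step 3: the derivatives.} In view of \eqref{U3}, the only missing estimate is that of $K\dx f$. We have $\dx f=h_1-\dx h_2$. Put $\zeta=Kh_2$. By \eqref{step2}, Lemma \ref{coll} and $\dx h_2=(\Lambda-I)\dx f$,
\begin{equation}\label{zeta}
|\zeta|_3+|\dv\zeta|_2\le C\epsilon\Psi_1,\qquad|\dx\zeta|_3\le CQ\Psi_1 .
\end{equation}
Differentiating \eqref{Tf} gives
$$
T_E\dx f=-\dx\zeta+\big(Kh_1+\chi_1\dx E+\dx H_0-\dx E\,\dv f\big).
$$
The bracket is $O(\epsilon\Psi_1)$ in $|\cdot|_2$. Hence, by \eqref{U1} and \eqref{U2},
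\begin{equation}\label{pU}
[\dx f+\cU\dx\zeta]_{3,\Psi_1}\le C\epsilon .
\end{equation}

Let $\tau=t-s$ and $Y(\tau)=-\dv X(t-\tau)$, so that $Y'=\dv V_1$. Then $Y''=(\dx E)Y$, with $Y(0)=0$ and $Y'(0)=1$. As $|\dx E|\le CQ\le(\nu_0/4)^2$, comparison with the equation $y''=(\nu_0/4)^2y$ bounds $Y$ and $Y'$. Integrating these bounds and using \eqref{nu}, we find
$$
|Y|+|Y'|+|\dv a|\le Ce^{\nu_0\tau/4},\qquad|Y-\tau|\le CQe^{\nu_0\tau/4}.
$$
Write $U=U(t,s)$ and $\zeta=\zeta(s)$. The chain rule for $\dv(U\zeta)$ can be rearranged as
$$
\tau\,U\dx\zeta=-\dv(U\zeta)-(\dv a)\,U\zeta+Y'\,U\dv\zeta+(\tau-Y)\,U\dx\zeta .
$$
Apply $K$, and use the bound on $K\dv$ from Lemma \ref{coll} for the first term. By \eqref{U1}, \eqref{zeta} and $Q^2\le\epsilon$, each of the four resulting terms is $O(\epsilon e^{-\nu_0\tau/4}\Psi_1(t,x))$ in $|\cdot|_2$. Together with the direct bound from \eqref{U1} and \eqref{zeta}, this gives
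$$
|KU\dx\zeta|_2\le Ce^{-\nu_0\tau/4}\min\{Q,\epsilon/\tau\}\,\Psi_1(t,x)\le C\sqrt{\epsilon Q}\ \tau^{-\frac12}e^{-\nu_0\tau/4}\,\Psi_1(t,x).
$$
Integrating in $s$ and using \eqref{pU} and \eqref{step2}, we obtain
$$
\cN_2(Kf+E\chi_1)\le C(\epsilon+\sqrt{\epsilon Q}).
$$
Now \eqref{Tf}, \eqref{sources} and \eqref{U3} give $Q\le C(\epsilon+\sqrt{\epsilon Q})$, which implies \eqref{apriori}.

\emph{Step 4: continuation.} By \eqref{data}, $\cN_3(f_0)\le\delta_0$. Suppose that, for some integer $k\ge0$, the solution exists on $[0,k\tau_0]$ with $\cN_3(f)\le2C_0\delta_0$. Lemma \ref{local} extends it to $[0,(k+1)\tau_0]$, with $Q\le2C_0(1+C_3)\delta_0$. If $\delta_0$ is small, then $Q^2\le\delta_0$, and \eqref{apriori} restores $Q\le2C_0\delta_0$. By induction the solution is global and $\cN_3(f)\le2C_0\delta_0$. Together with \eqref{PhiQ}, this proves \eqref{NL1}--\eqref{NL2}. Uniqueness follows from Lemma \ref{local}.
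\end{proof}

\end{document}
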